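\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}
\title{Bounds on coloring of unions of shift-chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A shift-chain is a uniform hypergraph on an ordered vertex set whose edges are totally ordered coordinatewise. Smith recently proved that shift-chains of uniformity $m\ge 4$ are $2$-colorable. We prove that, for every $m\ge 2$ and $w\ge1$, some union of $w$ shift-chains of uniformity $m$ has chromatic number at least $2w$. In particular, the largest chromatic number of a union of two shift-chains is exactly $4$ for every $m\ge 4$. We also prove that the list chromatic number of a union of $w$ shift-chains can be at least $2w+1$, so that no uniformity makes all shift-chains $2$-choosable. In the other direction, the cluster expansion version of the Lov\'asz Local Lemma shows that lists of size $\lceil 3w+12w^{2/3}\rceil$ always suffice when $m\ge 3$.
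\end{abstract}

\section{Introduction}

Let $V$ be a finite linearly ordered set. We write $e_1<\dots<e_m$ for the elements of an $m$-subset $e$ of $V$, and we put $e\preceq f$ if $e_i\le f_i$ for every $i$. A family of $m$-subsets which is totally ordered by $\preceq$ is a {\it shift-chain} of uniformity $m$, or briefly an {\it $m$-chain}. An $m$-uniform hypergraph on $V$ has {\it width at most $w$} if its edge set is a union of $w$ $m$-chains, all with respect to the same order on $V$.

A vertex coloring of a hypergraph is {\it proper} if no edge is monochromatic, and {\it polychromatic} if every edge contains every color. A hypergraph is {\it $k$-choosable} if, however each vertex is given a list of $k$ colors, there is a proper coloring from the lists. The least such $k$ is its {\it list chromatic number}. We denote by $\chi(m,w)$ the largest chromatic number, and by $\ch(m,w)$ the largest list chromatic number, of an $m$-uniform hypergraph of width at most $w$. Both quantities are non-increasing in $m$, and the main question about them is how far they drop when the edges become large.

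Shift-chains were introduced by P\'alv\"olgyi \cite{Pa} in connection with the decomposition of multiple coverings of the plane. The triangle and an example of Fulek (see \cite{Pa}) show that two colors do not suffice for a single chain of uniformity $2$ or $3$, and P\'alv\"olgyi asked whether $\chi(m,1)=2$ for large $m$. The question was repeated in \cite{PP}, \cite{U} and \cite{DKPPT}, and it was answered only very recently by Smith \cite{Sm}, who proved that $\chi(m,1)=2$ for all $m\ge4$. Graphs of width at most $w$ are the graphs with a $w$-queue layout, for which Dujmovi\'c and Wood \cite{DW} gave the bounds $2w+1\le\chi(2,w)\le 4w$. Their lower bound comes from a complete graph and says nothing about larger edges. To our knowledge, the best lower bound valid for all $m$ is $\chi(m,w)\ge w+1$, which is obtained by iterating the tree hypergraph of Pach, Tardos and T\'oth \cite{PTT}; see \cite{DP1} for iterations of this kind.

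For the chains that arise from translates of an unbounded convex set, $w+1$ colors do suffice. These chains are {\it special} in the sense of Pach and P\'alv\"olgyi \cite{PP}: whenever $e\prec f$, all of $e\setminus f$ precedes all of $f\setminus e$. Keszegh and P\'alv\"olgyi \cite{KP} proved that a special chain of uniformity at least $2k-1$ has a polychromatic $k$-coloring. Dam\'asdi and P\'alv\"olgyi \cite{DP2} observed that a union of $w$ hypergraphs, each with a polychromatic $(w+1)$-coloring, is properly $(w+1)$-colorable. Hence a union of $w$ special chains of uniformity at least $2w+1$ is $(w+1)$-colorable. This argument does not apply to general chains, since Ueckerdt \cite{U} constructed chains of every uniformity with no polychromatic $3$-coloring. Smith's theorem shows that its conclusion nevertheless holds for general chains when $w=1$.

It is therefore natural to ask whether $w+1$ colors suffice for every $w$ once $m$ is large, and whether Smith's theorem extends to list colorings. We do not know of an earlier treatment of these questions, and we answer both in the negative. The reason is that, from the second chain onwards, each new chain can force {\it two} additional colors, however large its edges are. This determines $\chi(m,2)$ for all $m\ge4$. For $w\ge3$ we do not find the exact value: our lower and upper bounds differ asymptotically by a factor $3/2$.

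Our construction uses the trees of \cite{PTT}, together with an idea from \cite{U}: a chain can run through a set of vertices once with its last coordinate and a second time with the other coordinates. The new point is that the split between the two groups of coordinates can be moved, one coordinate at a time, without losing the constraints already imposed on the coloring.

Section 2 states the two known theorems that we need (Theorems \ref{smith} and \ref{lll}) and then our results (Theorem \ref{main}). Section 3 contains the proofs.

\section{Smith's theorem, the local lemma, and results}

The following theorem supplies the upper bound for two chains.

\begin{theorem}[\cite{Sm}]\label{smith}
For every $m\ge4$, every $m$-chain has a proper $2$-coloring.
\end{theorem}

For many chains we use the local lemma of Bissacot, Fern\'andez, Procacci and Scoppola. Let $\{A_x\}_{x\in X}$ be a finite family of events. Given a graph $G$ on $X$, let $N[x]$ consist of $x$ and its neighbors. We call $G$ a {\it dependency graph} if each $A_x$ is independent of the $\sigma$-algebra generated by the events $A_y$ with $y\notin N[x]$.

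\begin{theorem}[\cite{BFPS}]\label{lll}
Let $G$ be a dependency graph for $\{A_x\}_{x\in X}$, and let $\mu_x\ge0$ for $x\in X$. Put
$$
\varphi_x=\sum_{R}\ \prod_{y\in R}\mu_y ,
$$
where $R$ runs over the subsets of $N[x]$ which are independent in $G$, including the empty set. If ${\rm Prob}(A_x)\le\mu_x/\varphi_x$ for every $x$, then with positive probability none of the events occurs.
\end{theorem}

\noindent{\bf Remark}. We estimate $\varphi_x$ by the inequality used by Ndreca, Procacci and Scoppola \cite{NPS}. If $N[x]$ is covered by cliques $K_1,\dots,K_r$ of $G$, then an independent set meets each of them at most once, and so
\begin{equation}\label{clique}
\varphi_x\le\prod_{i=1}^r\Big(1+\sum_{y\in K_i}\mu_y\Big).
\end{equation}

We can now state our results.

\begin{theorem}\label{main}
Let $m\ge2$ and $w\ge1$ be integers.
\begin{itemize}
\item[(a)] $\chi(m,w)\ge 2w$.
\item[(b)] If $m\ge4$, then $\chi(m,2)=4$. Four colors can be necessary even when one of the two chains is a partition of the vertex set into intervals of $m$ vertices.
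\item[(c)] $\ch(m,w)\ge 2w+1$, and this is witnessed by lists drawn from a set of $2w+1$ colors. In particular, some $m$-chain is not $2$-choosable.
\item[(d)] If $m\ge3$, then $\chi(m,w)\le\ch(m,w)\le\lceil 3w+12w^{2/3}\rceil$.
\end{itemize}
\end{theorem}

\noindent{\bf Remark}. Items (a)--(c) are the main contribution. Item (d) is included to show how much room is left above them. For the ordinary chromatic number, a bound of the form $3w+O(w^{2/3})$ already follows from the theorem of Kostochka and Stiebitz \cite{KS} on the density of critical hypergraphs, and our proof follows their method. We have not optimized the constant $12$.

\section{Proof of Theorem \ref{main}}

Throughout this section $m\ge2$ is fixed. A set of vertices {\it has color $\alpha$} if all its elements have color $\alpha$; thus the empty set has every color. To {\it append} an ordered set to $V$ means to place it after all vertices of $V$. Given a nonempty finite ordered set $B$, a {\it $B$-set} is an ordered set together with a partition into intervals, each identified with $B$ as an ordered set. These intervals are the {\it copies} of $B$. We will repeatedly use the fact that a union of $r$-chains lying in pairwise disjoint intervals is again an $r$-chain.

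\subsection{Proof of item (a): chromatic number of a union of $w$ chains}

The lower bounds rest on the following lemma.

\begin{lemma}\label{key}
For every nonempty finite ordered set $B$ there are a $B$-set $V$ and an $m$-chain $E$ on $V$ with the following property. Let $C$ be a set of at least three colors, and color $V$ from $C$ so that
\begin{equation}\label{miss}
\mbox{each copy of $B$ misses at most one color of $C$.}
\end{equation}
Then some member of $E$ is monochromatic.
\end{lemma}

\noindent{\bf Proof}. We first describe a gadget, then assemble $V$ and $E$ from copies of it, and finally analyze the colorings.

\medskip\noindent{\it Trees.}
Let $A$ be a nonempty finite ordered set and let $r\ge1$. Let $T_r(A)$ be the set of words of lengths $1,\dots,r$ over the alphabet $A$, ordered first by length and then lexicographically. For each word $u$ of length $0,\dots,r-1$, the words $ux$ with $x\in A$ form an interval, which we identify with $A$. In this way $T_r(A)$ is an $A$-set.

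A {\it branch} is the set of the $r$ nonempty prefixes of a word of length $r$. If $u<u'$ are words of length $r$, then each prefix of $u$ is at most the prefix of $u'$ of the same length. So the branches form an $r$-chain. Choosing one letter at a time, we see that for any coloring of $T_r(A)$ and any color $\alpha$,
\begin{equation}\label{branch}
\mbox{if $\alpha$ occurs in every copy of $A$, then some branch has color $\alpha$.}
\end{equation}

\medskip\noindent{\it The gadget.}
For $a,b\ge1$ let
$$
Z(a,b)=T_a\big(T_b(B)\big).
$$
This is a concatenation of copies of $T_b(B)$, which we call the inner trees, and hence it is a $B$-set. It carries two chains. Its {\it outer chain} is the $a$-chain formed by the branches of the outer tree. Its {\it inner chain} is the $b$-chain formed by the branches of all the inner trees. For every coloring from $C$ which satisfies (\ref{miss}), we claim the following.
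\begin{itemize}
\item[{[$*$]}] If no member of the inner chain has color $\alpha\in C$, then for every $\gamma\in C\setminus\{\alpha\}$ some member of the outer chain has color $\gamma$.
\end{itemize}
Indeed, by (\ref{branch}) each inner tree contains a copy of $B$ which misses $\alpha$. By (\ref{miss}) this copy contains $\gamma$. So $\gamma$ occurs in every inner tree, and (\ref{branch}) applied to the outer tree proves the claim.

\medskip\noindent{\it Stages.}
For $0\le a\le m-1$, a {\it stage of rank $a$} is a triple $(V,E,P)$, where $V$ is a $B$-set, $E$ is an $m$-chain on $V$, and $P$ is a nonempty $a$-chain on $V$ such that
\begin{equation}\label{comp}
e_i\le p_i\qquad\mbox{for all $e\in E$, $p\in P$ and $1\le i\le a$.}
\end{equation}
The members of $P$ will be the initial parts of the next edges added to $E$. The triple $(\emptyset,\emptyset,\{\emptyset\})$ is a stage of rank $0$.

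Let $(V,E,P)$ be a stage of rank $a$, and let $\delta\in\{0,1\}$ be such that $a'=a+\delta$ satisfies $1\le a'\le m-1$. The {\it $\delta$-extension} $(V',E',P')$ of the stage is defined as follows.
\begin{itemize}
\item[I.] If $\delta=1$, append to $V$ a copy of $B$, choose a vertex $y$ in it, and put $Y=\{y\}$. If $\delta=0$, put $Y=\emptyset$.
\item[II.] For each $p\in P$, in increasing order, append a copy $Z_p$ of $Z(a',m-a')$. Let $P_p$ be its outer chain and $Q_p$ its inner chain. Call the resulting $B$-set $V'$.
\item[III.] Put
$$
E'=E\cup\{p\cup Y\cup q:\ p\in P,\ q\in Q_p\},
\qquad P'=\bigcup_{p\in P}P_p .
$$
\end{itemize}

We check that this is a stage of rank $a'$. A new edge has $a+\delta+(m-a')=m$ vertices, and its parts $p$, $Y$, $q$ occur in this order. Consider two new edges $p\cup Y\cup q$ and $p'\cup Y\cup q'$. If $p=p'$, they are comparable because $Q_p$ is a chain. If $p\prec p'$, then all of $q$ precedes all of $q'$, so they are again comparable. An old edge $e$ precedes every new edge: in the first $a$ coordinates this is (\ref{comp}), and in the other coordinates the vertices of the new edge lie after $V$. Thus $E'$ is an $m$-chain.

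The family $P'$ is a nonempty $a'$-chain, since the sets $Z_p$ are disjoint intervals. Finally, the first $a'$ vertices of each member of $E'$ lie in $V\cup Y$, and so they precede every $Z_p$. Hence (\ref{comp}) holds for the new triple.

\medskip\noindent{\it The chain.}
Start from $(\emptyset,\emptyset,\{\emptyset\})$ and repeat the following $m-1$ times: take a $1$-extension, and then a $0$-extension. We obtain a stage $(V^*,E^*,P^*)$ of rank $m-1$. Let $V$ be obtained by appending one more copy of $B$ to $V^*$, choose a vertex $z$ in this copy, and put
$$
E=E^*\cup\{p\cup\{z\}:\ p\in P^*\}.
$$
The added edges form a chain. By (\ref{comp}), and because $z$ lies after $V^*$, they follow all members of $E^*$. So $E$ is an $m$-chain.

\medskip\noindent{\it Colorings.}
Suppose that a coloring of $V$ from $C$ satisfies (\ref{miss}) and is proper for $E$. For the third component $P$ of any stage of the construction, let
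$$
M(P)=\{\alpha\in C:\ \mbox{some member of $P$ has color $\alpha$}\}.
$$
Consider an extension from $P$ to $P'$, and suppose that $p\cup Y$ has color $\alpha$ for some $p\in P$. Then no $q\in Q_p$ has color $\alpha$, because $p\cup Y\cup q$ is an edge. Applying [$*$] to $Z_p$, we get
\begin{equation}\label{step}
M(P')\supseteq C\setminus\{\alpha\}.
\end{equation}
This has two consequences.
\begin{itemize}
\item[{[a]}] If $\delta=1$ and $M(P)=C$, then $|M(P')|\ge2$. Indeed, some $p\in P$ has the color of $y$, so (\ref{step}) gives $|M(P')|\ge|C|-1\ge2$.
\item[{[b]}] If $\delta=0$ and $|M(P)|\ge2$, then $M(P')=C$. Indeed, in this case (\ref{step}) holds for two different colors $\alpha$.
\end{itemize}
At the start we have $M(\{\emptyset\})=C$. Using [a] and [b] alternately, we conclude that $M(P^*)=C$. Hence some $p\in P^*$ has the color of $z$, and the edge $p\cup\{z\}$ is monochromatic. This contradiction proves the lemma. $\Box$

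\medskip
Now let $H$ be an $m$-uniform hypergraph on a nonempty ordered set $B$, of width at most $j\ge0$. Take $V$ and $E$ from Lemma \ref{key}. Let $H^+$ be the hypergraph on $V$ which consists of a copy of $H$ on each copy of $B$, together with the edges of $E$. For each $i\le j$, the $i$-th chains of all the copies of $H$ form a single chain. Therefore $H^+$ has width at most $j+1$. Moreover, the following holds for every integer $s\ge2$.
\begin{itemize}
\item[{[$**$]}] A proper coloring of $H^+$ which uses at least $s$ colors on each copy of $H$ uses at least $s+2$ colors in all.
\end{itemize}
Otherwise the colors used would lie in a set $C$ of exactly $s+1\ge3$ colors. Then (\ref{miss}) would hold, and Lemma \ref{key} would give a monochromatic edge.

Let $H_1$ be a single edge on $m$ vertices, and put $H_{j+1}=H_j^+$. Then $H_1$ has width $1$ and chromatic number $2$. By [$**$] and induction, $H_w$ has width at most $w$ and chromatic number at least $2w$. $\Box$

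\medskip\noindent{\bf Remark}. The assumption $|C|\ge3$ is used only in [a], and it cannot be dropped. For $|C|=2$ condition (\ref{miss}) always holds, so for $m\ge4$ the conclusion of Lemma \ref{key} would contradict Theorem \ref{smith}.

\subsection{Proof of item (b): chromatic number of a union of two chains}

Let $m\ge4$ and consider the union of two $m$-chains. By Theorem \ref{smith} they have proper $2$-colorings $c_1$ and $c_2$. The coloring $v\mapsto(c_1(v),c_2(v))$ is proper for the union, so $\chi(m,2)\le4$.

On the other hand, the hypergraph $H_2$ of Subsection 3.1 needs four colors. One of its two chains consists of the copies of $H_1$, and these partition the vertex set into intervals of $m$ vertices. $\Box$

\subsection{Proof of item (c): list chromatic number of a union of $w$ chains}

Let $\Omega=\{1,\dots,2w+1\}$. Let $F_0$ be the hypergraph with vertex set $\Omega$ and no edges, and give the vertex $i$ the list $\Omega\setminus\{i\}$. No color belongs to all the lists, so every coloring of $F_0$ from its lists uses at least two colors.

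Put $F_{j+1}=F_j^+$, and give each copy of $F_j$ in $F_{j+1}$ the same lists as $F_j$. Then $F_j$ has width at most $j$, and all its lists are $2w$-subsets of $\Omega$. By [$**$] and induction, every proper coloring of $F_j$ from its lists uses at least $2j+2$ colors. Since $|\Omega|=2w+1$, the hypergraph $F_w$ has no such coloring. So $F_w$ is not $2w$-choosable. $\Box$

\medskip\noindent{\bf Remark}. The case $w=1$ strengthens the theorem of Ueckerdt \cite{U}. Suppose that $F_1$ had a polychromatic coloring $\pi$ with colors $1,2,3$. We could then choose from the list of each vertex $v$ a color other than $\pi(v)$, and no edge would be monochromatic.

\subsection{Proof of item (d): upper bound for the list chromatic number}

We begin with two standard facts. Let $2\le r\le m$. Keeping only the first $r$ vertices of each edge turns an $m$-chain into an $r$-chain, and a coloring which is proper for the shorter edges is proper for the original ones. Also, the edges of an $r$-chain on $\{1,\dots,n\}$, $n\ge r$, have distinct sums, which lie in an interval of $r(n-r)+1$ integers. So an $r$-chain has fewer than $rn$ edges inside any set of $n\ge1$ vertices.

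Taking $r=2$ we get a $(4w-1)$-degenerate graph, and hence $\ch(m,w)\le4w$. This proves item (d) when $w^{1/3}\le12$, so we assume that $w^{1/3}>12$. Put
$$
k=\lceil 3w+12w^{2/3}\rceil,\qquad
\ell=\lceil 7w^{2/3}\rceil,\qquad
D=\frac{4\ell^2}{27}.
$$
Taking $r=3$, we see that it suffices to prove the following: a $3$-uniform hypergraph $H=(V,E)$ in which every $U\subseteq V$ contains at most $3w|U|$ edges is $k$-choosable. We use induction on $n=|V|$, the case $n=0$ being trivial.

Let $S_0$ be the set of vertices of degree at most $D$. The degrees sum to at most $9wn$, so
\begin{equation}\label{low}
|S_0|\ge\Big(1-\frac{9w}{D}\Big)n\ge\Big(1-\frac{5}{4}\,w^{-1/3}\Big)n .
\end{equation}
For $v\in S\subseteq V$, let $a_S(v)$ be the number of edges $e$ with $e\cap S=\{v\}$. Start with $S=S_0$, and keep deleting from $S$ a vertex $v$ with $a_S(v)>k-\ell$ as long as there is one. An edge counted at the deletion of $v$ is disjoint from $S$ afterwards, so no edge is counted twice. If the process deleted all of $S_0$, then (\ref{low}) and the inequality $k-\ell\ge3w+4.9\,w^{2/3}$ would give
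\begin{align*}
|E|>(k-\ell)|S_0|
&\ge\big(3w+4.9\,w^{2/3}\big)\big(1-1.25\,w^{-1/3}\big)n\\
&=\big(3w+1.15\,w^{2/3}-6.125\,w^{1/3}\big)n>3wn,
\end{align*}
which is impossible. So the process ends with a nonempty set $S\subseteq S_0$ such that $a_S(v)\le k-\ell$ for all $v\in S$.

Fix lists of size $k$. By induction, color $V\setminus S$ from its lists so that no edge inside $V\setminus S$ is monochromatic. For each $v\in S$ and each edge $e$ with $e\cap S=\{v\}$, delete from the list of $v$ the color of one other vertex of $e$. Such an edge can no longer become monochromatic, and at least $\ell$ colors remain in each list. Now color the vertices of $S$ independently and uniformly from their remaining lists.

Let $X$ be the set of edges with at least two vertices in $S$, and for $e\in X$ let $A_e$ be the event that $e$ is monochromatic. Choose two vertices of $e\cap S$. Given the color of the third vertex of $e$, the event $A_e$ requires both of them to take that color. Hence
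$$
{\rm Prob}(A_e)\le\frac1{\ell^2}.
$$
Joining two members of $X$ when they share a vertex of $S$ gives a dependency graph. In this graph $N[e]$ is covered by at most three cliques, one for each vertex of $e\cap S$, and each clique has at most $D$ members. Take $\mu_e=1/(2D)$ for all $e\in X$. By (\ref{clique}),
$$
\frac{\mu_e}{\varphi_e}\ge\frac1{2D}\Big(1+\frac12\Big)^{-3}=\frac4{27D}=\frac1{\ell^2}.
$$
By Theorem \ref{lll}, with positive probability no event $A_e$ occurs, and then the coloring of $H$ is proper. $\Box$

\end{document}
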